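# Barycentric hyperplanes through the Tukey median

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperplane through an interior point $p$ of a convex body is called barycentric if $p$ is the centroid of the corresponding section. Grünbaum asserted in 1963 that at least $n+1$ barycentric hyperplanes pass through the point of maximal halfspace depth, the Tukey median, of every convex body in $\mathbb R^n$. Patáková, Tancer and Wagner found a gap in his argument and proved the lower bound $4$ for $n\ge3$. We show that the assertion is false for every $n\ge4$, and that $4$ is optimal for every $n\ge3$.

More precisely, for $n\ge3$, a finite family of hyperplanes through a point is the family of barycentric hyperplanes at the median of some convex body if and only if a proper subfamily has linearly dependent normals. The body can be chosen smooth, close to a ball, and with its median equal to its centroid. We also show that the counts which persist on an open set of bodies are exactly $5,7,9,\dots$

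## 1. Introduction and main results

Let $K\subset\mathbb R^n$ be a convex body and let $|K|$ be its volume. The halfspace depth [14] of a point $p$ is
$$
\operatorname{depth}_K(p):=\min_{u\in S^{n-1}}\frac{|\{x\in K:\langle x-p,u\rangle\ge0\}|}{|K|}.
$$
By Grünbaum's inequality [4], the centroid has depth at least $(n/(n+1))^n$. The depth is maximal at exactly one point, the *Tukey median* of $K$. See [10] for its role in convexity and statistics.

A hyperplane $H$ through an interior point $p$ is *barycentric* if $p$ is the centroid of $K\cap H$. We write $b(K)$ for the number of barycentric hyperplanes through the median. If $K$ is centrally symmetric, then $b(K)=\infty$. For a triangle $b(K)=3$, the three lines being parallel to the sides.

In 1961 Grünbaum [5] asked whether every convex body has a point with at least $n+1$ barycentric hyperplanes; see also [1, Problem A8]. In 1963 he asserted [6] that the median is always such a point, that is,
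$$
b(K)\ge n+1. \tag{1}
$$
His argument relied on the claim that at least $n+1$ hyperplanes realize the depth of the median. Patáková, Tancer and Wagner [11] showed that this claim fails for a triangular prism. Their example invalidates the proof but leaves (1) undecided, because a barycentric hyperplane need not realize the depth. They proved that
$$
b(K)\ge4\qquad(n\ge3), \tag{2}
$$
which gives (1) in dimension three. To our knowledge, (1) has remained undecided for every $n\ge4$.

Our first result determines all finite configurations that occur. We call a convex body *smooth* if its boundary is $C^\infty$ with positive Gauss curvature.

**Theorem 1.** *Let $n\ge3$ and let $u_1,\dots,u_k\in S^{n-1}$ be pairwise non-parallel. The following are equivalent.*

*(i) There is a convex body with median $0$ whose barycentric hyperplanes through $0$ are exactly $u_1^\perp,\dots,u_k^\perp$.*

*(ii) Some $k-1$ of the vectors $u_1,\dots,u_k$ are linearly dependent.*

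*When (ii) holds, the body can be chosen smooth, with centroid $0$, and arbitrarily close to the Euclidean unit ball in the $C^\infty$ sense.*

Condition (ii) forces $k\ge4$, and it holds whenever $k\ge4$ and three of the vectors lie in a two-dimensional subspace. Hence the finite values of $b$ are exactly $4,5,6,\dots$, and
$$
\min_{K\subset\mathbb R^n}b(K)=4\qquad\text{for every }n\ge3.
$$
In particular, (1) fails in every dimension $n\ge4$.

One could still hope that (1) holds for typical bodies. Let $\mathcal K^2_+$ be the space of convex bodies with $C^2$ boundary and positive Gauss curvature. We give it the topology of $C^2$ convergence of radial functions about an interior point.

**Theorem 2.** *Let $n\ge3$ and let $k$ be a positive integer. The set $\{K\in\mathcal K^2_+:b(K)=k\}$ has non-empty interior if and only if $k$ is odd and $k\ge5$.*

Thus, for $n\ge5$, inequality (1) fails on a non-empty open subset of $\mathcal K^2_+$.

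Both proofs use the *depth profile*
$$
f_{K,p}(u):=\frac{|\{x\in K:\langle x-p,u\rangle\ge0\}|}{|K|}-\frac12,\qquad u\in S^{n-1},
$$
which is an odd function. Call a continuous odd function *balanced* if $0$ lies in the convex hull of its maximizers, or equivalently of its minimizers. The following two facts about an interior point $p$ are classical [2, 11, 12], and we prove them in the Appendix.

**(A)** The function $f_{K,p}$ is $C^1$, and $u$ is a critical point if and only if $p+u^\perp$ is barycentric at $p$.

**(B)** The point $p$ is the median if and only if $f_{K,p}$ is balanced.

The authors of [11] obtained (2) from these facts by a critical point argument. They also discussed abstract depth-like functions with few critical points, as a limitation of that method. The issue is whether convexity imposes further restrictions. In Section 2 we show that near the ball it does not, and we deduce an explicit counterexample to (1). In Section 3 we prescribe the critical points and prove Theorem 1. Section 4 contains the proof of Theorem 2.

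**The centroid.** The closest earlier counterexample concerns a different point. Answering questions of Grünbaum and Loewner, Myroshnychenko, Tatarko and Yaskin [9] constructed, for $n\ge5$, a body with only one barycentric hyperplane through its centroid. By (2), that point is not the median. Like them, we perturb a symmetric body and invert an integral transform on the sphere, a standard device in geometric tomography. Proposition 7 with $P(z)=z$, followed by Proposition 5, also yields their conclusion for all $n\ge3$. We claim no priority for this by-product.

**Other classes of bodies.** Theorems 1 and 2 concern the median. They do not address the question of [5], in which the point may be chosen freely. Our examples are also smooth, which suggests the following.

**Question 3.** What is the smallest value of $b(K)$ among polytopes in $\mathbb R^n$?

### Statement on the use of A.I.

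This paper, including its proofs, was produced by an A.I. system.

## 2. Small odd functions are depth profiles

We first describe how to change a profile by a prescribed odd function. We then adjust the construction to control the centroid, and end with an explicit example.

### 2.1. The hemispherical transform

Let $B$ be the Euclidean unit ball and $\sigma$ the uniform probability measure on $S^{n-1}$. The hemispherical transform is
$$
\mathcal Hg(u):=\int_{\{\theta:\langle\theta,u\rangle\ge0\}}g(\theta)\,d\sigma(\theta).
$$
It commutes with rotations and does not increase the supremum norm, so it is bounded on $C^r(S^{n-1})$ for every $r$. On spherical harmonics of degree $2j+1$ it acts as multiplication by
$$
\lambda_{2j+1}=(-1)^j\lambda_1\prod_{i=1}^j\frac{2i-1}{n+2i-1},\qquad\lambda_1>0;
$$
see [3, Section 3.4]. These numbers are non-zero and their reciprocals grow polynomially. Consequently, $\mathcal H$ is a bijection of the space of odd $C^\infty$ functions onto itself (see also [13]).

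If $0$ is interior to $K$ and $\rho_K$ is the radial function, polar coordinates give
$$
|K|=|B|\int\rho_K^n\,d\sigma,\qquad f_{K,0}=\frac{|B|}{|K|}\,\mathcal H(\rho_K^n)-\frac12. \tag{3}
$$

**Lemma 4.** *Let $K$ be a smooth convex body with $0$ in its interior, and let $\psi$ be an odd $C^\infty$ function. If $\mathcal H^{-1}\psi$ is sufficiently small in $C^2$, then*
$$
\rho_L^n:=\rho_K^n+\frac{|K|}{|B|}\,\mathcal H^{-1}\psi
$$
*defines a smooth convex body $L$ with $|L|=|K|$ and $f_{L,0}=f_{K,0}+\psi$.*

*Proof.* Positivity of the radial function and of the principal curvatures is preserved by small $C^2$ perturbations. Hence $L$ is a smooth convex body. Since $\mathcal H^{-1}\psi$ is odd, its integral vanishes, and both identities follow from (3). ∎

### 2.2. Keeping the centroid at the origin

**Proposition 5.** *Let $f$ be an odd $C^\infty$ function on $S^{n-1}$ with finitely many critical points, and suppose that*
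$$
\int u\,f(u)\,d\sigma(u)=0. \tag{4}
$$
*For every sufficiently small $s>0$ there is a smooth convex body $K_s$ with centroid $0$ such that $f_{K_s,0}$ has the same critical points as $f$ and equals $sf$ in a neighborhood of them. Moreover, $\rho_{K_s}\to1$ in $C^\infty$ as $s\to0$.*

In particular, $f_{K_s,0}$ and $f$ have the same maximizers.

*Proof.* Choose an even $C^\infty$ function $\chi\ge0$, not identically zero, which vanishes near the critical points of $f$. For $a\in\mathbb R^n$ put
$$
f_a(u):=f(u)+\chi(u)\langle a,u\rangle,\qquad g_a:=\mathcal H^{-1}f_a .
$$
The gradient of $f$ is bounded away from zero on the support of $\chi$. So, for small $a$, the function $f_a$ has the same critical points as $f$ and agrees with $f$ near them.

The function $g_a$ depends affinely on $a$. By Lemma 4, for $(s,a)$ near $(0,0)$, the function $(1+sg_a)^{1/n}$ is the radial function of a smooth convex body $K_{s,a}$. This body has volume $|B|$ and profile $sf_a$ at the origin. Its centroid is
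$$
\frac n{n+1}\int\theta\,(1+sg_a(\theta))^{\frac{n+1}n}\,d\sigma(\theta)=s\,\Psi(s,a),
$$
where
$$
\Psi(s,a):=\int\theta\,g_a(\theta)\int_0^1(1+\tau sg_a(\theta))^{1/n}\,d\tau\,d\sigma(\theta).
$$
The map $\Psi$ is smooth near $(0,0)$. Comparing harmonics of degree one and using (4), we get
$$
\Psi(0,a)=\lambda_1^{-1}\int\theta f_a(\theta)\,d\sigma(\theta)=\lambda_1^{-1}\Big(\int\chi(\theta)\,\theta\otimes\theta\,d\sigma(\theta)\Big)a .
$$
The matrix in parentheses is positive definite. The implicit function theorem gives a smooth curve $a(s)$ with $a(0)=0$ and $\Psi(s,a(s))=0$. Take $K_s:=K_{s,a(s)}$. ∎

### 2.3. An explicit counterexample

The following example already disproves (1). It does not use Section 3.

**Example 6.** Let $n\ge3$. Write $u=(z,t,w)\in\mathbb C\times\mathbb R\times\mathbb R^{n-3}$, and let $f$ be the restriction to $S^{n-1}$ of the odd polynomial
$$
F(u)=\operatorname{Re}z^3+\frac t2\Big(1-|z|^2+\frac32t^2|z|^2\Big).
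$$
At a critical point we have $\nabla F(u)=\mu u$ for some $\mu\in\mathbb R$. Suppose that $w\neq0$. Since $F$ does not depend on $w$, this forces $\mu=0$. But $|z|<1$, so
$$
\partial_tF=\frac12\Big(1-|z|^2+\frac92t^2|z|^2\Big)>0,
$$
a contradiction. The critical points of $f$ are therefore those of its restriction to the two-dimensional sphere $\{w=0\}$.

On that sphere the two poles $z=0$ are critical, with values $\pm\frac12$. Elsewhere, write $z=re^{i\varphi}$ with $r=\sqrt{1-t^2}>0$. Then
$$
f=r^3\cos3\varphi+\frac{5t^3-3t^5}4,\qquad
\partial_\varphi f=-3r^3\sin3\varphi,\qquad
\partial_tf=rt\Big(\frac{15}4rt-3\cos3\varphi\Big).
$$
Since $|rt|\le\frac12$, both derivatives vanish exactly when $t=0$ and $z^6=1$. The values there are $\pm1$.

Thus $f$ has four antipodal pairs of critical points. Its maximizers are the three points $(z,0,0)$ with $z^3=1$, so $f$ is balanced. For small $s>0$, Lemma 4 gives a smooth convex body $K$ with $\rho_K^n=1+s\mathcal H^{-1}f$ and $f_{K,0}=sf$. By (A) and (B), its median is $0$ and $b(K)=4$. Here $\mathcal H^{-1}f$ is a polynomial of degree five.

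## 3. Proof of the characterization

Throughout this section $n\ge3$. We deduce Theorem 1 from the next proposition, whose proof occupies the rest of the section. Recall that a function is *Morse* if all its critical points are non-degenerate.

**Proposition 7.** *Let $P$ be a complex polynomial of degree $m\ge1$ with simple zeros, and let $k$ be the number of distinct zeros of $PP'$. Let $u_1,\dots,u_k\in S^{n-1}$ be pairwise non-parallel. Then there is an odd $C^\infty$ function $f$ satisfying (4) whose critical points are exactly $\pm u_1,\dots,\pm u_k$ and whose maximizers are exactly $u_1,\dots,u_m$. If all zeros of $P'$ are simple, then $f$ can be chosen Morse.*

*Proof of Theorem 1.* Assume (ii). We may relabel the vectors and change their signs, since this does not affect the family of hyperplanes. We can therefore arrange that $0\in\operatorname{conv}\{u_1,\dots,u_{k-1}\}$. Take $P(z)=z^{k-1}-1$. As $k\ge4$, the product $PP'$ has exactly $k$ distinct zeros.

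Propositions 7 and 5 give smooth bodies $K_s$, with centroid $0$, which tend to the ball. The critical points of $f_{K_s,0}$ are $\pm u_1,\dots,\pm u_k$, and its maximizers are $u_1,\dots,u_{k-1}$. By (B) the median is $0$, and by (A) the barycentric hyperplanes are the prescribed ones.

For the converse we follow the idea behind (2) in [11]. Assume (i), and put $f=f_{K,0}$ and $M=\max f$. By (A), $f$ has finitely many critical points. So $M>0$, and the maximizers form a finite set with no antipodal pair. By (B) they are linearly dependent. It remains to find a critical point at which $|f|<M$.

Take distinct maximizers $v,v'$ and set
$$
c:=\sup_\gamma\ \min_{\tau\in[0,1]} f(\gamma(\tau)),
$$
where $\gamma$ ranges over paths in $S^{n-1}$ from $v$ to $v'$. Every such path crosses the boundary of a fixed small cap about $v$, on which the maximum of $f$ is less than $M$. Hence $c<M$. Since $n\ge3$, some path avoids the finitely many minimizers, so $c>-M$. By the mountain pass theorem for $C^1$ functions on a compact manifold, $c$ is a critical value. The maximizers therefore account for at most $k-1$ of the hyperplanes, which proves (ii). ∎

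We prepare the proof of Proposition 7 with two lemmas. The first produces the right critical points, and the second moves them.

**Lemma 8.** *Let $P,m,k$ be as in Proposition 7 and let $\eta>0$. There is an odd $C^\infty$ function $h:S^{n-1}\to[-1,1]$ with $\int|h|\,d\sigma<\eta$ which has exactly $k$ antipodal pairs of critical points and takes the value $1$ at exactly $m$ points. It is Morse if all zeros of $P'$ are simple.*

*Proof.* For $y=(z,w)\in\mathbb C\times\mathbb R^{n-3}=\mathbb R^{n-1}$, let
$$
G_0(y):=|P(z)|^2+|w|^2 .
$$
Its critical points are the points $(z,0)$ with $P(z)P'(z)=0$. The zeros of $P$ give non-degenerate minima. Near a zero $z_0$ of $P'$ we have $P(z_0)\ne0$ and
$$
|P(z)|^2=|P(z_0)|^2+\operatorname{Re}\big(\overline{P(z_0)}P''(z_0)(z-z_0)^2\big)+O(|z-z_0|^3).
$$
So $(z_0,0)$ is non-degenerate when $z_0$ is a simple zero of $P'$.

The quantity $\langle y,\nabla G_0(y)\rangle=2\operatorname{Re}\big(\overline{P(z)}\,zP'(z)\big)+2|w|^2$ tends to $+\infty$ with $|y|$. Choose $R$ such that it is positive for $|y|\ge R$. Let $\beta$ be a smooth radial function, non-decreasing in $|y|$, with $\beta=0$ for $|y|\le R$ and $\beta=1$ for $|y|\ge2R$. Choose $\varepsilon>0$ such that $\varepsilon G_0(y)\le|y|^2$ for $R\le|y|\le2R$, and set
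$$
G:=(1-\beta)\,\varepsilon G_0+\beta\,|y|^2\ \ge 0 .
$$
For $|y|\ge R$,
$$
\langle y,\nabla G\rangle=(1-\beta)\varepsilon\langle y,\nabla G_0\rangle+2\beta|y|^2+\langle y,\nabla\beta\rangle\big(|y|^2-\varepsilon G_0\big)>0 .
$$
Thus $G$ has the same $k$ critical points and the same $m$ zeros as $G_0$, and it equals $\varepsilon G_0$ near them.

For $\Lambda>0$ and $u=(x,t)\in S^{n-1}\subset\mathbb R^{n-1}\times\mathbb R$ with $t\neq0$, define
$$
h(u):=\frac{\operatorname{sgn}t}{\sqrt{1+G(\Lambda x/t)}} .
$$
This function is odd. Near the equator it equals $t/\sqrt{t^2+\Lambda^2|x|^2}$, so it extends smoothly and has no critical point on the equator. On each open hemisphere, $u\mapsto\Lambda x/t$ is a diffeomorphism onto $\mathbb R^{n-1}$. This gives the claims about the critical points and the value $1$. Finally, $|h|\le1$ and $h\to0$ almost everywhere as $\Lambda\to\infty$, so $\int|h|\,d\sigma<\eta$ for large $\Lambda$. ∎

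A diffeomorphism $\Phi$ of the sphere is *odd* if $\Phi(-u)=-\Phi(u)$. The following is a variant of the homogeneity lemma in [8, §4].

**Lemma 9.** *Let $(p_1,\dots,p_l)$ and $(q_1,\dots,q_l)$ be two lists, each consisting of pairwise non-parallel unit vectors, and let $\eta>0$. There is an odd diffeomorphism $\Phi$ with $\Phi(q_i)=p_i$ for all $i$, which is the identity outside a set of measure less than $\eta$.*

*Proof.* Pass through a third list whose vectors are parallel to none of the given ones, and move one point at a time. It then suffices to move a point $q$ to a point $p$ while fixing a finite symmetric set $E$ which contains neither.

Since $n\ge3$, the set $S^{n-1}\setminus E$ is connected. Join $q$ to $p$ within it by finitely many short geodesic arcs. Each arc has a connected open neighborhood $U$ of arbitrarily small measure, disjoint from $E$ and from $-U$. Some diffeomorphism compactly supported in $U$ carries the first endpoint of the arc to the second. Extend it to $-U$ by oddness, and compose the resulting maps. ∎

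*Proof of Proposition 7.* Choose an orthonormal basis $e_1,\dots,e_n$ in which no vector is parallel to any $u_j$. Fix $0<r<1/(8n)$ so small that the caps
$$
U_i:=\{u\in S^{n-1}:|u-e_i|<r\}
$$
and their antipodes are pairwise disjoint and contain none of the $u_j$. Let $\omega:=\sigma(U_1)$, and choose two distinct points $q_i^+,q_i^-$ in each $U_i$.

*Step 1: placing the critical points.* Take $h$ from Lemma 8 with $\eta=\omega/8$. The level set $\{h=\frac12\}$ separates the sphere, so it is infinite. Choose $2n$ distinct non-critical points in it and replace $n$ of them by their antipodes. Add one point from each critical pair, with the $m$ maximizers among the chosen points. The resulting vectors are pairwise non-parallel.

Lemma 9, with $\eta=\omega/8$, now gives an odd diffeomorphism $\Phi$ such that $h_1:=h\circ\Phi$ has critical points $\pm u_1,\dots,\pm u_k$ and maximizers $u_1,\dots,u_m$, and
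$$
h_1(q_i^\pm)=\pm\tfrac12,\qquad|h_1|\le1,\qquad\int|h_1|\,d\sigma<\frac\omega4 .
$$

*Step 2: cancelling the first moment.* Identify $U_i$ with $\mathbb R^{n-1}$ so that $q_i^+$ becomes the origin. Consider a compactly supported smooth vector field which equals $-y$ on a large ball. Its flow eventually carries all but an arbitrarily small part of $U_i$ into an arbitrarily small neighborhood of $q_i^+$. The same can be done for $q_i^-$. Joining the two flows at the identity, we obtain a continuous family $(\Phi_i^\tau)_{\tau\in[-1,1]}$ of compactly supported diffeomorphisms of $U_i$ with
$$
\int_{U_i}h_1\circ\Phi_i^{1}\,d\sigma>\frac\omega4,\qquad\int_{U_i}h_1\circ\Phi_i^{-1}\,d\sigma<-\frac\omega4. \tag{5}
$$
Here the superscripts denote values of the parameter $\tau$.

For $\tau=(\tau_1,\dots,\tau_n)\in[-1,1]^n$, let $\Phi_\tau$ be the odd diffeomorphism which equals $\Phi_i^{\tau_i}$ on $U_i$ and is the identity outside the $2n$ caps. The vector
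$$
V(\tau):=\int u\,h_1(\Phi_\tau(u))\,d\sigma(u)
$$
depends continuously on $\tau$. Replacing $u$ by $\pm e_i$ on $\pm U_i$, we find
$$
\Big|V(\tau)-2\sum_{i=1}^ne_i\int_{U_i}h_1\circ\Phi_i^{\tau_i}\,d\sigma\Big|\le2nr\omega+\int|h_1|\,d\sigma<\frac\omega2 .
$$
By (5), $\langle V(\tau),e_i\rangle$ is positive on the face $\tau_i=1$ and negative on the face $\tau_i=-1$. The Poincaré–Miranda theorem gives a point $\tau$ with $V(\tau)=0$.

Set $f:=h_1\circ\Phi_\tau$. It satisfies (4). Since $\Phi_\tau$ fixes every $\pm u_j$, it has the required critical points and maximizers. It is Morse whenever $h$ is. ∎

## 4. The stable counts are the odd numbers from five on

*Proof of Theorem 2.* Suppose first that $k=2m-1$ with $m\ge3$. Let $P$ be a real polynomial of degree $m$ with $m$ distinct real zeros. By Rolle's theorem, $PP'$ has $k$ simple zeros. Choose pairwise non-parallel unit vectors $u_1,\dots,u_k$ with $u_1+u_2+u_3=0$. Propositions 7 and 5, together with (B), give a smooth body $K$ with median $0$ such that $f_{K,0}$ is Morse with $2k$ critical points.

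Let $K_i\to K$ in $\mathcal K^2_+$, and let $p_i$ be the median of $K_i$. The functions $\operatorname{depth}_{K_i}$ converge uniformly to $\operatorname{depth}_K$, whose only maximizer is $0$. Hence $p_i\to0$. By the implicit function theorem, $\rho_{K_i-p_i}\to\rho_K$ in $C^2$, and (3) gives $f_{K_i,p_i}\to f_{K,0}$ in $C^2$. Small $C^2$ perturbations do not change the number of critical points of a Morse function on a compact manifold. So $b(K_i)=k$ for large $i$, and $K$ is an interior point of $\{b=k\}$.

Conversely, suppose that $b=k$ on a non-empty open set $\mathcal U$. Choose a smooth $K\in\mathcal U$ and take its median as the origin. The function $f=f_{K,0}$ is $C^\infty$ and balanced, and its set $S$ of maximizers is finite. We make $f$ Morse without changing $S$.

Take small disjoint caps about the points of $S$, on which $f>0$. Let $\psi$ be an odd $C^\infty$ function supported in these caps and their antipodes. Choose it non-positive on the caps and equal to $-|u-v|^2$ near each $v\in S$. For small $\tau>0$, the maximizers of $f_1:=f+\tau\psi$ are still the points of $S$, and they are non-degenerate.

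The critical points of $f_1$ outside $S\cup(-S)$ therefore form a compact set. Choose an even $C^\infty$ function $\chi$ which equals $1$ near this set and $0$ near $S\cup(-S)$, and put
$$
f_2(u):=f_1(u)+\chi(u)\langle a,u\rangle .
$$
For small $a$, the set of maximizers of $f_2$ is $S$, and each critical point of $f_2$ either belongs to $S\cup(-S)$ or lies in the interior of $\{\chi=1\}$. By Sard's theorem, $f_1+\langle a,\cdot\rangle$ is Morse for almost every $a$ [7, Chapter 1, §7]. So $f_2$ is Morse for almost every small $a$.

Choosing first $\tau$ and then $a$ small enough, Lemma 4 gives a body $L\in\mathcal U$ with $f_{L,0}=f_2$. Its median is $0$ by (B). Hence $f_2$ has exactly $k$ antipodal pairs of critical points.

Since $f_2$ is odd, $\nabla f_2(-u)=\nabla f_2(u)\in u^\perp$. Thus $\nabla f_2$ is a section of the vector bundle over $\mathbb{RP}^{n-1}$ whose fiber at $[u]$ is $u^\perp$. It has $k$ zeros, all transverse. Any two sections are homotopic, so the number of zeros modulo $2$ is the same for all transverse sections [7, Chapter 2, §4]. The gradient of a non-zero linear function is a transverse section with one zero. Hence $k$ is odd. As $k\ge4$ by Theorem 1, we conclude that $k\ge5$. ∎

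## Appendix

### Basic properties of halfspace depth

The depth is continuous, positive in the interior of $K$ and zero elsewhere. It therefore attains its maximum at an interior point.

*Proof of (A).* Assume $p=0$. For orthonormal $u,v$, let $u_\varphi=u\cos\varphi+v\sin\varphi$ and
$$
I(\varphi):=\int_{\{u,v\}^\perp}\int_0^\infty\mathbf 1_K(y+ru_\varphi)\,r\,dr\,dy .
$$
This function is continuous because $0$ is interior to $K$. In cylindrical coordinates,
$$
|\{x\in K:\langle x,u_\tau\rangle\ge0\}|=\int_{\tau-\pi/2}^{\tau+\pi/2}I(\varphi)\,d\varphi .
$$
The derivative at $\tau=0$ is $I(\pi/2)-I(-\pi/2)=\int_{K\cap u^\perp}\langle x,v\rangle\,dx$, which is continuous in $(u,v)$. Hence $f_{K,0}$ is $C^1$ and
$$
\nabla f_{K,0}(u)=\frac1{|K|}\int_{K\cap u^\perp}x\,dx .
$$
This vector vanishes exactly when $u^\perp$ is barycentric. ∎

*Proof of (B) and of the uniqueness of the median.* Suppose that $f_{K,p}$ is balanced, and write $\sum_j\alpha_jv_j=0$ with $\alpha_j>0$ and minimizers $v_j$. Let $q$ satisfy $\operatorname{depth}_K(q)\ge\operatorname{depth}_K(p)$. If $\langle q-p,v_j\rangle>0$ for some $j$, then $f_{K,q}(v_j)<f_{K,p}(v_j)$, which is impossible. So all these inner products are non-positive, and the linear relation forces them all to vanish.

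It follows that $v_1$ also minimizes $f_{K,q}$. By (A), both $p$ and $q$ are the centroid of $K\cap(p+v_1^\perp)$, so $q=p$. Thus $p$ is the only point of maximal depth.

Suppose now that $f_{K,p}$ is not balanced. There are a vector $v$ and an open neighborhood $U$ of the set of minimizers such that $\langle v,u\rangle<0$ on $U$. For small $\tau>0$ we have $f_{K,p+\tau v}>f_{K,p}$ on $U$. By continuity, we also have $f_{K,p+\tau v}>\min f_{K,p}$ outside $U$. Hence $p+\tau v$ is deeper than $p$. ∎

## References

[1] H. T. Croft, K. J. Falconer and R. K. Guy. *Unsolved Problems in Geometry*. Springer, 1991.

[2] C. Dupin. *Applications de géométrie et de méchanique*. Bachelier, Paris, 1822.

[3] H. Groemer. *Geometric Applications of Fourier Series and Spherical Harmonics*. Cambridge University Press, 1996.

[4] B. Grünbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.*, 10:1257–1261, 1960.

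[5] B. Grünbaum. On some properties of convex sets. *Colloq. Math.*, 8:39–42, 1961.

[6] B. Grünbaum. Measures of symmetry for convex sets. In *Convexity*, Proc. Sympos. Pure Math. VII, pages 233–270. Amer. Math. Soc., 1963.

[7] V. Guillemin and A. Pollack. *Differential Topology*. Prentice-Hall, 1974.

[8] J. Milnor. *Topology from the Differentiable Viewpoint*. University Press of Virginia, 1965.

[9] S. Myroshnychenko, K. Tatarko and V. Yaskin. Answers to questions of Grünbaum and Loewner. *Adv. Math.*, 461, 2025.

[10] S. Nagy, C. Schütt and E. M. Werner. Halfspace depth and floating body. *Stat. Surv.*, 13:52–118, 2019.

[11] Z. Patáková, M. Tancer and U. Wagner. Barycentric cuts through a convex body. *Discrete Comput. Geom.*, 68:1133–1154, 2022.

[12] P. J. Rousseeuw and I. Ruts. The depth function of a population distribution. *Metrika*, 49:213–244, 1999.

[13] B. Rubin. Inversion and characterization of the hemispherical transform. *J. Anal. Math.*, 77:105–128, 1999.

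[14] J. W. Tukey. Mathematics and the picturing of data. In *Proceedings of the International Congress of Mathematicians (Vancouver, 1974)*, volume 2, pages 523–531, 1975.
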